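# A short proof that local eigenvalue statistics of the Anderson model at distinct energies are independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp proved that, in the localized regime of the discrete Anderson model, the local eigenvalue processes at two distinct energies converge to independent Poisson processes, provided that the dimension is one or the energies are far apart. We give a short, elementary proof that works in every dimension and for any finite set of distinct energies. It replaces the analysis of eigenvalue gradients by an estimate for one rational function of one variable. Neither Minami's estimate nor Minami's theorem is assumed.

## 1. Introduction

### Setting and result

Let $H=A+V$ act on $\ell^2(\mathbb Z^d)$, where
$$(Au)(x)=\sum_{|y-x|_1=1}u(y),\qquad (Vu)(x)=\omega_xu(x).$$
The $\omega_x$ are independent, with a common density bounded by $\rho$ and supported in $[-K,K]$. Write $H_W$ for the compression of $H$ to $\ell^2(W)$, and $H_L^{\rm per}$ for the operator on $\Lambda_L=[-L,L]^d\cap\mathbb Z^d$ with periodic boundary conditions. Matrix entries are written $h(x,y)$.

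The integrated density of states is $N(\lambda)=\mathbb E\,\mathbf 1_{(-\infty,\lambda]}(H)(0,0)$. If $\nu(E)=N'(E)$ exists and is positive, the local eigenvalue process at $E$ is
$$\Xi_L^E(U)=\operatorname{tr}\mathbf 1_U\big(|\Lambda_L|\,\nu(E)\,(H_L^{\rm per}-E)\big).$$

Call $E$ *localized* if there is $c>0$ such that, for every $\theta>0$,
$$\mathbb E\sum_{|y|_\infty=r}\big|(h_r-z)^{-1}(y,0)\big|\le \frac{C_\theta\, r^{-\theta}}{\operatorname{Im}z}\qquad(r\ge1,\ |z-E|<c,\ \operatorname{Im}z>0).\tag{L}$$
Here $h_r$ may be either the family $H_{\Lambda_r}$ or the family $H_r^{\rm per}$. Condition (L) follows from the localization hypothesis of [K], as we check at the end of this section.

**Theorem 1.** *Let $d\ge1$, and let $E_1,\dots,E_k$ be distinct localized energies with $\nu(E_a)>0$. As $L\to\infty$, the processes $\Xi_L^{E_1},\dots,\Xi_L^{E_k}$ converge jointly to independent Poisson processes of intensity one.*

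*More precisely, let $U_1,\dots,U_p$ be bounded Borel sets and $a_1,\dots,a_p\in\{1,\dots,k\}$. Assume that $U_i\cap U_j=\emptyset$ whenever $i\ne j$ and $a_i=a_j$. Then, for all integers $m_j\ge0$,*
$$\mathbb P\Big(\Xi_L^{E_{a_j}}(U_j)=m_j\text{ for all }j\Big)\longrightarrow\prod_{j=1}^p e^{-|U_j|}\frac{|U_j|^{m_j}}{m_j!}.$$

### Previous results

The case $k=1$ is Minami's theorem [M], which followed Molchanov's work on a one-dimensional model [Mo].

Klopp [K, Theorems 1.2 and 1.3] treated $k=2$ when $d=1$, and in any dimension when the energies are far apart. His threshold is stated as $|E_1-E_2|>2d$. The argument uses the width of $\sigma(A)$, which is $4d$ in this normalization, and $4d$ is the threshold in [HKS]. Theorem 1 contains both of Klopp's theorems as stated.

Germinet and Klopp [GK] gave another derivation of independence from decorrelation estimates. Trinh [T] and Shirley [S] proved such estimates for further one-dimensional models. Hislop, Krishna and Shirley [HKS] simplified the argument for $|E_1-E_2|>4d$ and extended it to perturbations of higher rank. Aizenman and Warzel [AW] had earlier bounded the joint distribution of eigenvalues whose eigenfunctions have sufficiently different profiles. The preprint [D] also takes up the independence question for general $d$. I have not verified its argument and do not use it.

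The decorrelation proofs in [K, T, S, HKS] share one plan. They show that the $\omega$-gradients of two eigenvalues are not nearly parallel, and then change variables from two potentials to the two eigenvalues. The first step is the hard one, and it causes the restrictions on the dimension and the energies.

Some input beyond localization and the Wegner and Minami estimates is necessary. For large $b$, the operator $H\oplus(H+b)$ has all three properties, yet its processes at $E$ and $E+b$ coincide.

### What is new

The new part is Section 2. Away from its poles, the self-energy $\Sigma_x$ at a site $x$ takes the value $\omega_x$ at every eigenvalue. Eigenvalues near both $E$ and $E'$ therefore force $\Sigma_x(E)\approx\Sigma_x(E')$. This condition has two useful properties.

* It does not involve $\omega_x$, so that variable is still available for spectral averaging.
* It is unlikely. If the potential at all neighbours of $x$ is shifted by $t$, then $\Sigma_x(E)-\Sigma_x(E')$ is a rational function of $t$ of degree at most $4d$, and its value at infinity is $E-E'\neq0$.

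The proof needs no eigenvalue gradients or Hessians, no inversion of the eigenvalue map, no sign patterns of eigenfunctions, and no localization centres. Section 3 is Minami's decomposition into independent cubes, proved in full.

Sections 2 and 3 are the whole proof of Theorem 1. The two-eigenvalue bound they use has a weaker exponent than Klopp's, but it holds at all energies and is enough (compare [K, Remark 1.1]). For readers who want Klopp's exponent, an independent appendix proves it for $d=1$ and for $|E-E'|>4d$, with smaller losses and without localization.

### Klopp's hypothesis implies (L)

Klopp assumes the finite-volume criteria of [ASFH]. These are strict inequalities for finitely many finite-volume fractional moments. The moments are continuous in $z$, so the inequalities persist near $E$. By [ASFH, Theorems 1.1 and 1.2], there are then $s\in(0,1)$ and $C,\mu>0$ such that
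$$\mathbb E\,|(H_{\Lambda_r}-z)^{-1}(y,0)|^s\le Ce^{-\mu r}$$
for $|y|_\infty=r$ and $z$ near $E$. Every resolvent entry $G$ satisfies $|G|\le(\operatorname{Im}z)^{s-1}|G|^s$, so (L) follows.

One may also start from the form used in [K, Section 4]. It gives $\mathbb E|\mu^{y,0}|(F)\le Ce^{-\alpha r}$ for the spectral measures of $H_r^{\rm per}$ and a neighbourhood $F$ of $E$. Split $(t-z)^{-1}$ with a smooth cutoff that is supported in $F$ and equals $1$ near $E$. The first piece contributes at most $|\mu^{y,0}|(F)/\operatorname{Im}z$. The second is smooth uniformly in $z$, so on $[-K-2d,K+2d]$ it is within $C_\theta r^{-\theta}$ of a polynomial of degree less than $r$. Such a polynomial in $H_r^{\rm per}$ has zero $(y,0)$ entry, and (L) follows again.

## 2. Two eigenvalues in one cube

This section does not use localization.

Let $h$ be any of the operators above, and let $\mathbb E_x$ denote integration over $\omega_x$ alone. We use the standard spectral averaging bound
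$$\mathbb E_x\, f(h)(x,x)\le\rho\int f\qquad(f\ge0\text{ bounded and Borel}).\tag{1}$$
To recall its proof, the rank-one formula gives $(h-z)^{-1}(x,x)=(\omega_x-\Gamma)^{-1}$ for $\operatorname{Im}z>0$, where $\operatorname{Im}\Gamma>0$ and $\Gamma$ does not depend on $\omega_x$. Hence $\mathbb E_x\operatorname{Im}(h-z)^{-1}(x,x)\le\pi\rho$, and Stieltjes inversion gives (1). Summing over $x$ gives Wegner's estimate for finite $W$:
$$\mathbb P\big(\sigma(H_W)\cap J\ne\emptyset\big)\le\rho\,|W|\,|J|.\tag{2}$$

Let $Q$ be a cube with more than one site, and let $x\in Q$. Let $S$ be the set of neighbours of $x$ in $Q$, and let $\chi$ be its indicator vector. For $\lambda\notin\sigma(H_{Q\setminus x})$, define the self-energy
$$\Sigma_x(\lambda)=\lambda+\langle\chi,(H_{Q\setminus x}-\lambda)^{-1}\chi\rangle .$$
It does not depend on $\omega_x$, and Schur's formula reads
$$\det(H_Q-\lambda)=\big(\omega_x-\Sigma_x(\lambda)\big)\det(H_{Q\setminus x}-\lambda).\tag{3}$$

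**Lemma 2.** *If $E\ne E'$, there is $C=C(d,\rho,K,|E-E'|)$ such that, for all $Q$, $x$ and $\delta>0$,*
$$\mathbb P\big(|\Sigma_x(E)-\Sigma_x(E')|\le\delta\big)\le C\delta^{1/(4d)}.$$

*Proof.* We may assume that $\delta$ is small. Fix the potential on $T=Q\setminus(S\cup\{x\})$. By (2), almost surely $E,E'\notin\sigma(H_T)$.

Write $S=\{y_1,\dots,y_q\}$, and use the coordinates $t=\omega_{y_1}$ and $v_j=\omega_{y_j}-\omega_{y_1}$ for $2\le j\le q$. Their joint density is at most $\rho^q$, and it vanishes unless $|t|\le K$ and all $|v_j|\le2K$. It therefore suffices to fix $v$, put $f(t)=\Sigma_x(E)-\Sigma_x(E')$, and bound uniformly the Lebesgue measure of
$$Z=\{t\in[-K,K]:|f(t)|\le\delta\}.$$

By Schur's formula, the $S\times S$ block of $(H_{Q\setminus x}-E)^{-1}$ is $(t-B)^{-1}$, where $B$ is a real symmetric matrix that does not depend on $t$. The same holds at $E'$, with a matrix $B'$. Put $\Delta=E-E'$ and $m=2q\le4d$. Diagonalizing $B$ and $B'$ gives
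$$f(t)=\Delta+\sum_{j=1}^m\frac{c_j}{t-t_j}=\Delta\prod_{j=1}^m\frac{t-z_j}{t-t_j},$$
where $t_j\in\mathbb R$, $z_j\in\mathbb C$ and $\sum_j|c_j|=2\|\chi\|^2=m$.

Let $R=K+2m/|\Delta|$. The sum shows that $|f(iR)|\ge|\Delta|-m/R\ge|\Delta|/2$. For $t\in Z$ we have $|t-t_j|\le R+|t_j|\le2|iR-t_j|$, so the product gives
$$\prod_{j=1}^m\frac{|t-z_j|}{|iR-z_j|}=\frac{|f(t)|}{|f(iR)|}\prod_{j=1}^m\frac{|t-t_j|}{|iR-t_j|}\le\kappa^m,\qquad \kappa:=2\Big(\frac{2\delta}{|\Delta|}\Big)^{1/m}.$$
Hence, for some $j$,
$$|t-z_j|\le\kappa|iR-z_j|\le\kappa\,(2R+|t-z_j|).$$
Since $\delta$ is small, $\kappa\le\frac12$, and so $|t-z_j|\le4\kappa R$. Thus $|Z|\le8m\kappa R\le C\delta^{1/(4d)}$. ∎

The next proposition does the work of both Minami's estimate and the decorrelation estimate. The device of passing to an event independent of $\omega_x$ and then applying (1) comes from the proof of Minami's estimate by Combes, Germinet and Klein [CGK].

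**Proposition 3.** *Let $E_1,\dots,E_k$ be distinct real numbers and $0<\varepsilon\le1$. Put $J_a=[E_a-\varepsilon,E_a+\varepsilon]$, $J=\bigcup_aJ_a$ and $X=\operatorname{tr}\mathbf 1_J(H_Q)$. Then*
$$\mathbb E\big[X\mathbf 1_{X\ge2}\big]\le C\,|Q|\varepsilon\,\big(|Q|\varepsilon^{1/3}+\varepsilon^{1/(12d)}\big),$$
*where $C$ does not depend on $Q$ or $\varepsilon$.*

*Proof.* Let $\eta=\varepsilon^{1/3}$. For $x\in Q$, let $\mathcal B_x$ be the event that at least one of the following holds:

1. $H_{Q\setminus x}$ has an eigenvalue within $2\eta$ of some $E_a$;
2. $|\Sigma_x(E_a)-\Sigma_x(E_b)|\le6d\eta$ for some $a\ne b$.

This event does not depend on $\omega_x$. By (2) and Lemma 2,
$$\mathbb P(\mathcal B_x)\le C\big(|Q|\eta+\eta^{1/(4d)}\big).$$

We claim that $\{X\ge2\}\subset\mathcal B_x$ for every $x$. Suppose that $X\ge2$ and that condition 1 fails. Then $J$ is at distance at least $\eta$ from $\sigma(H_{Q\setminus x})$, so on $J$
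$$|\Sigma_x'|\le1+2d\eta^{-2}\le3d\eta^{-2}.$$
By Cauchy interlacing, each $J_a$ contains at most one eigenvalue of $H_Q$, counted with multiplicity. So there are eigenvalues $\lambda\in J_a$ and $\lambda'\in J_b$ with $a\ne b$. By (3), $\Sigma_x(\lambda)=\omega_x=\Sigma_x(\lambda')$. Therefore
$$|\Sigma_x(E_a)-\Sigma_x(E_b)|\le2\varepsilon\cdot3d\eta^{-2}=6d\eta,$$
which proves the claim.

Now expand the trace and apply (1) to each term:
$$\mathbb E\big[X\mathbf 1_{X\ge2}\big]\le\sum_{x\in Q}\mathbb E\big[\mathbf 1_{\mathcal B_x}\,\mathbb E_x\mathbf 1_J(H_Q)(x,x)\big]\le2k\rho\varepsilon\sum_{x\in Q}\mathbb P(\mathcal B_x).\qquad∎$$

## 3. Proof of Theorem 1

Put $n=|\Lambda_L|$, $\ell=\lfloor L^{1/4}\rfloor$ and $r=\lfloor L^{1/8}\rfloor$. Place $M=\lfloor(2L+1)/(2\ell+1)\rfloor^d$ disjoint translates $Q_1,\dots,Q_M$ of $\Lambda_\ell$ in $\Lambda_L$. Call $x\in Q_i$ *deep* if $x+\Lambda_r\subset Q_i$. All but $o(n)$ sites of $\Lambda_L$ are deep.

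The following lemma is Minami's decomposition [M]. It is the only place where localization is used.

**Lemma 4.** *Let $E$ be localized, and suppose that $\nu(E)$ exists. For a bounded integrable Borel function $f$, put $\xi(h)=\operatorname{tr}f(n(h-E))$. Then, as $L\to\infty$,*
$$\mathbb E\Big|\xi(H_L^{\rm per})-\sum_{i=1}^M\xi(H_{Q_i})\Big|\to0,\qquad M\,\mathbb E\,\xi(H_{Q_1})\to\nu(E)\int f.$$

*Proof.* Put $F_x(h)=n\,f(n(h-E))(x,x)$, so that $\xi(h)=n^{-1}\sum_xF_x(h)$. By (1),
$$\mathbb E|F_x(h)|\le\rho\|f\|_1.\tag{4}$$
We first show that, uniformly in $i$ and in deep $x\in Q_i$,
$$\mathbb E|F_x(h)-F_x(H)|\to0\qquad\text{for }h=H_L^{\rm per}\text{ and }h=H_{Q_i}.\tag{5}$$

The functions $t\mapsto\operatorname{Im}(t-\zeta)^{-1}$ with $\operatorname{Im}\zeta>0$ span a dense subspace of $L^1(\mathbb R)$, because a bounded function with vanishing Poisson integral is zero almost everywhere. By (4), it suffices to prove (5) for these functions. For them, $F_x(h)=\operatorname{Im}(h-z)^{-1}(x,x)$ with $z=E+\zeta/n$.

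Let $h_0$ be the operator on $x+\Lambda_r$ with the boundary condition used in (L). Let $u=(h_0-z)^{-1}\delta_x$, extended by zero. For each $h\in\{H_L^{\rm per},H_{Q_i},H\}$,
$$(h-z)u=\delta_x+(h-h_0)u.$$
The vector $(h-h_0)\delta_y$ vanishes if $|y-x|_\infty<r$, and it has norm at most $4d$ if $|y-x|_\infty=r$. By (L), for large $L$,
$$\mathbb E\big|(h-z)^{-1}(x,x)-u(x)\big|\le\frac{4d}{\operatorname{Im}z}\,\mathbb E\sum_{|y-x|_\infty=r}|u(y)|\le C_{\theta,\zeta}\,n^2r^{-\theta}.$$
This tends to zero if $\theta>16d$. Since $u$ is the same for all three operators, (5) follows.

Next,
$$\mathbb E F_x(H)=n\int f(n(\lambda-E))\,dN(\lambda)\to\nu(E)\int f.\tag{6}$$
For indicators of bounded intervals, this is the differentiability of $N$ at $E$. It extends to all $f$ by (4) and density.

Now sum (5) and (6) over the deep sites and divide by $n$. By (4), the remaining sites contribute $o(1)$. This gives both assertions. ∎

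*Proof of Theorem 1.* Define
$$I_j=E_{a_j}+\frac{U_j}{n\,\nu(E_{a_j})},\qquad Y_{ij}=\operatorname{tr}\mathbf 1_{I_j}(H_{Q_i}).$$
The vectors $Y_i=(Y_{i1},\dots,Y_{ip})$ are independent and identically distributed. Apply Lemma 4 at $E_{a_j}$ to the indicator of $U_j/\nu(E_{a_j})$. Since the counts are integers, it gives
$$\mathbb P\Big(\Xi_L^{E_{a_j}}(U_j)\ne\sum_iY_{ij}\Big)\to0,\qquad M\,\mathbb EY_{1j}\to|U_j|.\tag{7}$$
So it suffices to find the limit law of $\sum_iY_i$.

For large $L$ the sets $I_j$ are pairwise disjoint. They lie in the set $J$ of Proposition 3 with $\varepsilon=C_0/n$, for a suitable constant $C_0$. Taking $Q=Q_1$, we get $\sum_jY_{1j}\le X$. Since $M|Q|\le n$ and $|Q|\le Cn^{1/4}$, Proposition 3 gives
$$M\,\mathbb E\big[X\mathbf 1_{X\ge2}\big]\le C\big(n^{-1/12}+n^{-1/(12d)}\big)\to0.\tag{8}$$

For $s\in[0,1]^p$,
$$0\le\prod_js_j^{Y_{1j}}-1+\sum_j(1-s_j)Y_{1j}\le X\mathbf 1_{X\ge2}.$$
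Indeed, the middle expression lies between $0$ and $\sum_jY_{1j}$, and it vanishes when that sum is at most $1$. By independence, (7) and (8),
$$\mathbb E\prod_js_j^{\sum_iY_{ij}}=\Big(1-\frac{\sum_j(1-s_j)|U_j|+o(1)}{M}\Big)^M\longrightarrow\prod_je^{-(1-s_j)|U_j|}.$$
The limit is the generating function of independent Poisson variables with means $|U_j|$. Convergence of generating functions implies convergence of the individual probabilities. ∎

## Appendix. The quantitative decorrelation estimates

This appendix is not needed for Theorem 1. Fix real numbers $E\ne E'$, and now let $n=|\Lambda_\ell|$ with $\ell\ge1$ arbitrary. Let $P_\varepsilon$ be the probability that $H_\ell^{\rm per}$ has eigenvalues in both $J=[E-\varepsilon,E+\varepsilon]$ and $J'=[E'-\varepsilon,E'+\varepsilon]$.

**Theorem 5.** *There are $C,\varepsilon_0>0$, independent of $\ell$, such that for $0<\varepsilon<\varepsilon_0$:*

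*(a) if $|E-E'|>4d$, then $P_\varepsilon\le Cn^2\varepsilon^2$;*

*(b) if $d=1$ and $n\ge\log(1/\varepsilon)$, then $P_\varepsilon\le n^2\varepsilon^2\exp\big(C\sqrt{\log(1/\varepsilon)}\big)$.*

Take $\varepsilon=L^{-d}$ and $\ell\asymp L^\alpha$. Part (b) then implies [K, Lemma 1.1], where the loss is $\exp((\log L)^\beta)$ with $\beta>1/2$. Part (a) gives [K, Lemma 1.2] with threshold $4d$ and no logarithmic factor. I do not claim that quantitative bound for $2d<|E-E'|\le4d$.

Step 1 below is the argument of [AW]. The energy identity in Step 2 and the signs in Step 3 come from [K]. The use of small local linear systems follows [T, S].

*Proof.* **Step 1: pairs with different profiles.** The spectrum is almost surely simple, because the discriminant of the characteristic polynomial is a nonzero polynomial in $\omega$. Let $(\lambda_i,\phi_i)$ be the eigenpairs, with $\phi_i$ real and normalized. We claim that
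$$\mathbb E\sum_{i,j}\mathbf 1_J(\lambda_i)\mathbf 1_{J'}(\lambda_j)\,\|\phi_i^2-\phi_j^2\|_1\le16\rho^2n^2\varepsilon^2.\tag{9}$$

Fix $x\ne y$ and the potential at all other sites. Where the spectrum is simple, the map $(\omega_x,\omega_y)\mapsto(\lambda_i,\lambda_j)$ has Jacobian
$$D^{ij}_{xy}=\phi_i(x)^2\phi_j(y)^2-\phi_i(y)^2\phi_j(x)^2.$$
A preimage of $(\lambda,\lambda')$ with nonzero Jacobian determines $(i,j)$, and it is a nonsingular solution of
$$\det(H_\ell^{\rm per}-\lambda)=\det(H_\ell^{\rm per}-\lambda')=0.$$
These equations have degree two in $(\omega_x,\omega_y)$, so Bézout's theorem allows at most four such solutions. The area formula gives
$$\mathbb E\sum_{i,j}\mathbf 1_J(\lambda_i)\mathbf 1_{J'}(\lambda_j)\,|D^{ij}_{xy}|\le4\rho^2|J||J'|.$$
Sum over $x,y$ and use $\sum_yD^{ij}_{xy}=\phi_i(x)^2-\phi_j(x)^2$ to obtain (9).

**Step 2: proof of (a).** We have $\lambda_i=\langle\phi_i,A\phi_i\rangle+\sum_x\omega_x\phi_i(x)^2$, where $A$ is now periodic and $\|A\|\le2d$. Hence
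$$|\lambda_i-\lambda_j|\le4d+K\|\phi_i^2-\phi_j^2\|_1.$$
For small $\varepsilon$, the norms appearing in (9) are therefore bounded below by a positive constant. This proves (a).

**Step 3: proof of (b).** Let $m=\lceil\sqrt{\log(1/\varepsilon)}\,\rceil$ and $\delta=e^{-bm}$, with a constant $b$ chosen below. For small $\varepsilon$ we have $5m\le n$ and $\varepsilon\le\delta$. By (9), pairs with $\|\phi_i^2-\phi_j^2\|_1>\delta^2$ contribute at most $16\rho^2n^2\varepsilon^2e^{2bm}$ to $P_\varepsilon$.

Suppose instead that normalized eigenvectors $\phi,\psi$, with eigenvalues in $J,J'$, satisfy $\|\phi^2-\psi^2\|_1\le\delta^2$. Then $\psi_y=s_y\phi_y+e_y$ for some signs $s_y=\pm1$, with $\|e\|_2\le\delta$. Averaging over the $n$ arcs of $5m$ consecutive sites, we find an arc on which $\|e\|\le\delta\|\phi\|$.

Cut this arc into $m$ blocks of five sites. The one-step transfer matrices and their inverses are uniformly bounded. So on each block $\|e\|\le\tau\|\phi\|$, where $\tau=C_1^m\delta\ge\varepsilon$ and $C_1\geq1$ is a constant.

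Label the sites of one block $0,\dots,4$, and rescale so that $\phi$ has norm one on it. By the transfer matrix bound, $|(\phi_1,\phi_2)|$ and $|(\phi_2,\phi_3)|$ are bounded below. Put $w_y=\omega_y-(E+E')/2$ and $\gamma=(E-E')/2\neq0$. Multiply the eigenvalue equation for $\psi$ at $y$ by $s_y$, then add it to and subtract it from the equation for $\phi$. For $y=1,2,3$ this gives
$$\sum_{y'=y\pm1,\ s_{y'}=s_y}\phi_{y'}+w_y\phi_y=O(\tau),\qquad \sum_{y'=y\pm1,\ s_{y'}\ne s_y}\phi_{y'}-\gamma\phi_y=O(\tau).$$

At $y=1$ keep the equation that does not contain $\phi_0$. At $y=2$ keep the one that does not contain $\phi_3$. The result is a $2\times2$ system for $(\phi_1,\phi_2)$ with bounded coefficients, so its determinant is $O(\tau)$. There are three cases.

* **$s_1=s_2$.** Up to factors $-\gamma$, the first row is $(w_1,1)$ or $(1,0)$, and the second is $(1,w_2)$ or $(0,1)$. So one of $w_1w_2-1$, $w_1$, $w_2$, $1$ is $O(\tau)$.
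* **$s_2=s_3$.** This is the mirror image of the first case, with $w_3$ in place of $w_1$.
* **$s_1\ne s_2$ and $s_2\ne s_3$.** The first row is $(w_1,0)$ or $(-\gamma,1)$, and the second is $(0,w_2)$. So $w_1w_2$ or $w_2$ is $O(\tau)$.

Since the $w_y$ are bounded, in every case $w_1w_2$ or $w_2w_3$ lies within $O(\tau)$ of $\{0,1\}$. This event depends only on the potential in the block. Its probability is at most $C_2\sqrt\tau$: either $|w_2|\le\sqrt\tau$, or one of $w_1,w_3$ lies in two intervals of length $O(\sqrt\tau)$ determined by $w_2$.

The constants $C_1,C_2$ do not depend on $b$. Choose $b$ so that $C_2\sqrt\tau\le e^{-2m}$ for all $m\ge1$. The blocks are independent and there are $n$ arcs, so such a pair $\phi,\psi$ exists with probability at most $ne^{-2m^2}\le n\varepsilon^2$. Altogether,
$$P_\varepsilon\le16\rho^2n^2\varepsilon^2e^{2bm}+n\varepsilon^2,$$
which proves (b). ∎

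## References

[ASFH] M. Aizenman, J. Schenker, R. Friedrich, D. Hundertmark, *Finite-volume fractional-moment criteria for Anderson localization*, Comm. Math. Phys. 224 (2001), 219–253.

[AW] M. Aizenman, S. Warzel, *On the joint distribution of energy levels of random Schrödinger operators*, J. Phys. A 42 (2009); arXiv:0804.4231.

[CGK] J.-M. Combes, F. Germinet, A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, J. Stat. Phys. 135 (2009), 201–216.

[D] *Decorrelation in local statistics for random operators*, preprint (2024), arXiv:2405.16389.

[GK] F. Germinet, F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014), 1967–2031.

[HKS] P. D. Hislop, M. Krishna, C. Shirley, *Decorrelation estimates for random Schrödinger operators with non rank one perturbations*, J. Spectr. Theory 11 (2021), 63–89.

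[K] F. Klopp, *Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime*, Comm. Math. Phys. 303 (2011), 233–260. Statements and numbering refer to arXiv:1004.1261.

[M] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996), 709–725.

[Mo] S. Molchanov, *The local structure of the spectrum of the one-dimensional Schrödinger operator*, Comm. Math. Phys. 78 (1981), 429–446.

[S] C. Shirley, *Decorrelation estimates for random discrete Schrödinger operators in dimension one and applications to spectral statistics*, J. Stat. Phys. 158 (2015); arXiv:1311.6036.

[T] Trinh Tuan Phong, *Decorrelation estimates for a 1D tight binding model in the localized regime*, Ann. Henri Poincaré 15 (2014); arXiv:1212.3991.
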